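\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Compact four-manifolds with two parallel null vector fields: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davidov, Grantcharov, Mushkarov and Yotov proved that a compact 4-manifold of split signature
with two parallel vector fields spanning a null plane is para-hyperk\"ahler, and that the complex
surfaces arising in this way are exactly the tori and the primary Kodaira surfaces. We give a short
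proof of this theorem. The para-hyperk\"ahler structure is read off from a global null frame, and
the complex surface is identified by solving one linear scalar elliptic equation and applying
Stokes' theorem. No classification of complex surfaces and no Seiberg--Witten theory is used.
\end{abstract}

\section{Introduction}

Ricci-flat K\"ahler metrics of signature $(2,2)$ occur in the theory of $N=2$ strings \cite{OV}.
Those whose holonomy lies in $SL(2,\R)$ are the split quaternion counterparts of hyperk\"ahler
metrics. Such a metric $g$ comes with parallel endomorphisms $I,S,T$ of the tangent bundle
satisfying
\begin{equation}\label{phk}
S^2=-I^2=Id,\quad T=IS=-SI,\quad g(I\cdot,I\cdot)=-g(S\cdot,S\cdot)=g,
\end{equation}
and $(g,I,S,T)$ is called a {\it para-hyperk\"ahler}, or hypersymplectic \cite{Hitchin}, structure.
The compact complex surfaces carrying Ricci-flat K\"ahler metrics of this signature were determined
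by Petean \cite{P}, and those carrying para-hyperk\"ahler structures by Kamada \cite{Kamada}.

\medskip

Our subject is the theorem of Davidov, Grantcharov, Mushkarov and Yotov \cite[Theorem 7]{DGMY},
announced in \cite{DGMY09}, which links these structures with pairs of parallel, orthogonal, null
vector fields. Their proof begins with Walker coordinates \cite{Walker} and the curvature
computations of \cite{HW}. It then invokes Petean's theorem, which rests on the Enriques--Kodaira
classification and on Seiberg--Witten invariants. This leaves three classes of surfaces, treated
one at a time: the hyperelliptic surfaces are excluded, and a para-hyperk\"ahler structure is
constructed on the Kodaira surfaces and on the tori. The closest later work is \cite{DGM}, on
conformal Killing fields. There $S$ is defined pointwise by linear algebra, an idea that we use
below, but the list of compact surfaces is again drawn from the classification.

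\medskip

The purpose of this note is to prove the whole theorem directly. The two vector fields give a
global frame $(\alpha,\beta)$ of $(1,0)$-forms with $d\alpha=0$ and $\alpha\wedge d\beta=0$. Our main
observation, in Section 3, is that subtracting a suitable multiple of $\alpha$ from $\beta$ turns the
second equation into $d\beta=c\,\alpha\wedge\ov\alpha$ with $c$ constant. The surface is then a torus
if $c=0$ and a primary Kodaira surface if $c\neq0$ (Proposition~\ref{surf}). The only analysis needed
is the maximum principle and the Fredholm alternative for an operator of Laplace type on functions;
it is contained in Section 2. In Section 4 we construct the frame and prove the theorem
(Theorem~\ref{main}).

\medskip

The individual tools are classical. Making a $(1,1)$-form trace-free by a scalar equation and then
integrating its square is a standard device built on the work of Gauduchon \cite{Gau}; see for
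instance the proof of \cite[Theorem 2.3]{OVV}. We also adapt the usual proof that holomorphic
1-forms on a compact surface are closed \cite[Lemma IV.2.1]{BHPV}. The equation
$d\beta=\alpha\wedge\ov\alpha$ and its integration to affine coordinates go back to Kodaira
\cite{Kodaira}. The statement of Proposition~\ref{surf} also follows from his classification, and
surfaces with a nowhere-vanishing holomorphic 1-form are examined class by class in \cite{McKay}.
What is offered here is the direct argument.

\section{Preliminaries}

All manifolds are connected and without boundary, and all functions and forms are smooth. A
{\it primary Kodaira surface} is a compact complex surface with $b_1=3$ which is a holomorphic
principal bundle over an elliptic curve, the structure group being an elliptic curve
\cite[V.5]{BHPV}. We shall use the affine maps
\begin{equation}\label{aff}
(z,w)\longmapsto(z+a,\;w+c\,\ov a z+b),\qquad a,b\in\C,
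\end{equation}
where $c\in\{0,1\}$ is fixed. A complex torus is a quotient of $\C^2$ by a group of such maps with
$c=0$. A primary Kodaira surface is a quotient by a group of such maps with $c=1$
\cite[p.~786]{Kodaira}; this is the description adopted in \cite{DGMY}, and we recover it in
Remark~\ref{model}.

Let $M$ be a compact complex surface and $(\alpha,\beta)$ a global frame of $(1,0)$-forms. Then
$\nu=\alpha\wedge\beta\wedge\ov\alpha\wedge\ov\beta$ is a positive volume form. For a complex
$(1,1)$-form
$$
\tau=p\,\alpha\wedge\ov\alpha+q\,\alpha\wedge\ov\beta+r\,\beta\wedge\ov\alpha+s\,\beta\wedge\ov\beta
$$
we set $\tr\tau=p+s$. Multiplying out gives
\begin{equation}\label{square}
\tau\wedge\ov\tau=\bigl(2\re(p\ov s)-|q|^2-|r|^2\bigr)\,\nu .
\end{equation}
In particular, if $\tr\tau=0$ and $\int_M\tau\wedge\ov\tau=0$, then $\tau=0$.

\begin{lm}\label{ell}
Suppose that $d\alpha=0$, and let $\sigma$ be a $(0,1)$-form with $\db\sigma=0$. Then there are a
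complex function $f$ and a constant $k$ such that
$$d(\sigma+\db f)=k\,\alpha\wedge\ov\alpha.$$
\end{lm}
{\bf Proof}. In holomorphic coordinates the operator $Lf=\tr\partial\db f$ is
$\sum h^{j\ov l}\,\partial^2f/\partial z_j\partial\ov z_l$, with $(h^{j\ov l})$ Hermitian and positive
definite. Thus $L$ is real and elliptic, and by the strong maximum principle its kernel consists of
the constants. Its index is zero, since it has the principal symbol of a Riemannian Laplacian. Hence
its image has codimension one in $C^\infty(M,\C)$. The image does not contain $1$, because
$L(\re f)\leq0$ at a maximum of $\re f$. We can therefore solve $\tr d\sigma+Lf=k$ for a function
$f$ and a constant $k$.

The $(1,1)$-form $\tau=d(\sigma+\db f)-k\,\alpha\wedge\ov\alpha$ is then trace-free. Since
$\alpha\wedge\ov\alpha$ is closed and has square zero, $\tau\wedge\ov\tau$ is exact. So $\tau=0$ by
Stokes' theorem and (\ref{square}). {\it Q.E.D.}

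\section{Complex tori and primary Kodaira surfaces}

The following criterion recognizes both kinds of surfaces at once.

\begin{prop}\label{surf}
Let $M$ be a compact complex surface with a global frame $(\alpha,\beta)$ of $(1,0)$-forms such that
\begin{equation}\label{hyp}
d\alpha=0,\qquad \alpha\wedge d\beta=0 .
\end{equation}
Then $M$ is the quotient of $\C^2$ by a group of maps {\rm(\ref{aff})}. It is a complex torus if
$c=0$ and a primary Kodaira surface if $c=1$.
\end{prop}
{\bf Proof}. (1) {\it Normalizing the frame}.

\smallskip

By (\ref{hyp}), $\db\beta=\alpha\wedge\sigma$ for a $(0,1)$-form $\sigma$. Applying $\db$ gives
$\alpha\wedge\db\sigma=0$, hence $\db\sigma=0$. Replacing $\beta$ by $\beta-f\alpha$ preserves
(\ref{hyp}) and replaces $\sigma$ by $\sigma+\db f$. So, by Lemma~\ref{ell}, we may assume that
\begin{equation}\label{dsigma}
d\sigma=k\,\alpha\wedge\ov\alpha,\qquad k\in\C .
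\end{equation}
Now $\alpha\wedge\sigma$ is closed, and hence so is the $(2,0)$-form
$\partial\beta=d\beta-\alpha\wedge\sigma$. By type and by Stokes' theorem,
$$
\int_M\partial\beta\wedge\ov{\partial\beta}=\int_M d\beta\wedge\ov{\partial\beta}=0 .
$$
Thus $\partial\beta=0$ and $d\beta=\alpha\wedge\sigma$. Write $\sigma=c\,\ov\alpha+q\,\ov\beta$ with
functions $c$ and $q$. By Stokes' theorem and (\ref{square}),
$$
0=\int_M d\beta\wedge d\ov\beta=-\int_M|q|^2\,\nu ,
$$
so $\sigma=c\,\ov\alpha$. Then (\ref{dsigma}) gives $\partial c=k\alpha$. Hence $\db\partial c=0$, and
$c$ is constant by the maximum principle. Dividing $\beta$ by $c$ if $c\neq0$, we arrive at
$$
d\alpha=0,\qquad d\beta=c\,\alpha\wedge\ov\alpha,\qquad c\in\{0,1\}.
$$

(2) {\it The universal cover}.

\smallskip

On the universal cover $\widetilde M$ write $\alpha=dz$. The form $\beta+c\,\ov z\,dz$ is closed, so
$\beta=dw-c\,\ov z\,dz$ for a function $w$. The map $(z,w):\widetilde M\to\C^2$ is holomorphic, since
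$dz$ and $dw$ are of type $(1,0)$. It is a local isometry from the complete Riemannian metric
$|\alpha|^2+|\beta|^2$ to the metric $|dz|^2+|dw-c\,\ov z\,dz|^2$. Therefore it is a covering, and so
a biholomorphism. The deck transformations preserve $dz$ and $dw-c\,\ov z\,dz$, which means that they
have the form (\ref{aff}). If $c=0$ they are translations, and $M$ is a torus.

\smallskip

(3) {\it The case $c=1$}.

\smallskip

Let $G$ be the deck group and $P\subset\C$ the image of the homomorphism sending (\ref{aff}) to $a$.
Its kernel is a discrete group $\Lambda\subset\C$ of translations in $w$. The commutator of two
elements with images $a,a'$ is the translation by
$$
2i\im(\ov a a')\in\Lambda\cap i\R .
$$
The group $P$ contains a real basis $a_1,a_2$ of $\C$, for otherwise a non-zero real linear function
of $z$ would descend to an unbounded function on $M$. The real linear isomorphism
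$a\mapsto(2i\im(\ov a_1a),\,2i\im(\ov a_2a))$ of $\C$ onto $(i\R)^2$ sends $P$ into the discrete set
$\Lambda\times\Lambda$. Hence $P$ is a lattice.

The translations in $w$ commute with $G$, so $z$ induces a holomorphic principal bundle $M\to\C/P$
with group $\C/\Lambda$. Its fibres are compact, so $\Lambda$ is a lattice too. Finally, $[G,G]$ is a
non-zero subgroup of $\Lambda\cap i\R$, hence infinite cyclic, and
$b_1(M)=\operatorname{rank}P+\operatorname{rank}\Lambda-1=3$. {\it Q.E.D.}

\begin{rem}\label{model}\rm
Every primary Kodaira surface satisfies the hypothesis of Proposition~\ref{surf}. Take for $\alpha$
the pull-back of $dz$ from the base, and obtain $\beta$ by patching the fibre forms $dw$ of local
trivializations with a partition of unity on the base. Locally $\beta=dw+\varphi\,dz$, so (\ref{hyp})
holds. This yields the quotient description recalled in Section 2.
\end{rem}

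\section{Parallel null vector fields on four-manifolds}

We first fix the frame and the almost complex structure that appear in the theorem.

\begin{lm}\label{frame}
Let $g$ be a metric of signature $(2,2)$ on a 4-manifold $M$, and let $X,Y$ be null, orthogonal,
pointwise independent vector fields. They extend to a global frame $(X,Y,Z,W)$ whose only non-zero
scalar products are
$$g(X,Z)=g(Y,W)=1.$$
There is exactly one $g$-orthogonal almost complex structure $J$ with $JX=Y$, and it satisfies $JZ=W$.
\end{lm}
{\bf Proof}. The bundle map $(g(X,\cdot),g(Y,\cdot)):TM\to M\times\R^2$ is onto, so there are vector
fields $Z_0,W_0$ with images $(1,0)$ and $(0,1)$. The fields
$$
Z=Z_0-\tfrac12g(Z_0,Z_0)X,\qquad W=W_0-\tfrac12g(W_0,W_0)Y-g(Z_0,W_0)X
$$
have the required scalar products. The Gram matrix is invertible, so $(X,Y,Z,W)$ is a frame, and
$JX=Y$, $JZ=W$ defines an orthogonal almost complex structure.

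Any orthogonal almost complex structure $J'$ with $J'X=Y$ is skew-symmetric. So $J'Z$ has scalar
products $0,1,0$ with $X,Y,Z$, that is, $J'Z=W+tY$. As $J'Z$ is null, $t=0$ and $J'=J$. {\it Q.E.D.}

\medskip

By uniqueness, $J$ is the structure associated with $(g,X,Y)$ in \cite{DGMY}. We can now state and
prove \cite[Theorem 7]{DGMY}.

\begin{thm}\label{main}
Let $g$ be a metric of signature $(2,2)$ on a compact 4-manifold $M$. Let $X,Y$ be parallel, null,
orthogonal, pointwise independent vector fields, and let $J$ be given by Lemma~\ref{frame}. Then:
\begin{itemize}
\item[$(i)$] $(g,J)$ is pseudo-K\"ahler;
\item[$(ii)$] the Ricci tensor of $g$ vanishes;
\item[$(iii)$] $(M,J)$ is a complex torus or a primary Kodaira surface;
\item[$(iv)$] there is a para-hyperk\"ahler structure $(g,I,S,T)$ on $M$ with $I=J$.
\end{itemize}
Conversely, on any 2-dimensional complex torus or primary Kodaira surface $(M,J)$ there are a
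metric $g$ and vector fields $X$, $Y=JX$ satisfying these hypotheses.
\end{thm}
{\bf Proof}. Let $\nabla$ be the Levi-Civita connection. Take the frame of Lemma~\ref{frame} and
define a 1-form by $\eta=g(\nabla Z,W)$. Since $X,Y$ are parallel and the scalar products of the
frame are constant,
\begin{equation}\label{conn}
\nabla X=\nabla Y=0,\qquad \nabla Z=\eta\otimes Y,\qquad \nabla W=-\eta\otimes X .
\end{equation}

$(i)$ and $(iv)$. By (\ref{conn}), $\nabla(Z-iW)=i\eta\otimes(X-iY)$. So $\nabla$ preserves the
$i$-eigenbundle $span\{X-iY,Z-iW\}$ of $J$. Hence $J$ is parallel, and in particular integrable.
Again by (\ref{conn}), the complementary null plane fields $span\{X,W\}$ and $span\{Y,Z\}$ are
parallel. Let $S$ be $Id$ on the first and $-Id$ on the second, as in \cite[Section 3]{DGM}. Then $S$
is a parallel involution. It satisfies $g(S\cdot,S\cdot)=-g$ because the two planes are null, and
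$JS=-SJ$ because $J$ interchanges them. Thus $I=J$, $S$ and $T=JS$ are parallel and satisfy
(\ref{phk}).

\smallskip

$(ii)$. Put $\Pi=span\{X,Y\}$, so that $\Pi^\perp=\Pi$. The curvature operators $R(A,B)$ annihilate
$\Pi$. By the symmetries of $R$, the quantity $g(R(C,A)B,D)$ vanishes whenever one of its four
arguments is in $\Pi$. The endomorphism $C\mapsto R(C,A)B$ therefore vanishes on $\Pi$ and takes
values in $\Pi$. It has square zero, so its trace $Ric(A,B)$ is zero.

\smallskip

$(iii)$. The forms $\alpha=g(X+iY,\cdot)$ and $\beta=g(Z+iW,\cdot)$ are a frame of $(1,0)$-forms. By
(\ref{conn}), $\nabla\alpha=0$ and $\nabla\beta=-i\eta\otimes\alpha$. Hence $d\alpha=0$ and
$d\beta=i\alpha\wedge\eta$, and Proposition~\ref{surf} applies.

\smallskip

For the converse we use Petean's metrics \cite{P}, as is done in \cite{DGMY}. Write $M=\C^2/G$, where
$G$ consists of maps (\ref{aff}), and put $z=x+iy$, $w=u+iv$. The forms $\alpha=dz$,
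$\beta=dw-c\,\ov z\,dz$ and the vector fields $X=\partial/\partial u$, $Y=JX=\partial/\partial v$ are
$G$-invariant. Hence so is the $J$-invariant metric
$$
g=2\re(\alpha\,\ov\beta)=2\,dx\cdot\re\beta+2\,dy\cdot\im\beta ,
$$
which has signature $(2,2)$. We have $g(X,\cdot)=dx$ and $g(Y,\cdot)=dy$, so $X$ and $Y$ are null and
orthogonal. These two forms are closed, so $\nabla X$ and $\nabla Y$ are symmetric endomorphisms.
They are also skew-symmetric, because translations in $w$ preserve $g$. Therefore $X$ and $Y$ are
parallel. {\it Q.E.D.}

\begin{rem}\rm
Compactness was used only in $(iii)$. A reader willing to quote Kodaira's theorem that a compact
complex surface with trivial canonical bundle is a K3 surface, a torus or a primary Kodaira surface
\cite{Kodaira} may omit Lemma~\ref{ell} and Proposition~\ref{surf}. Indeed, $\alpha\wedge\beta$ is a
holomorphic volume form, and a K3 surface has Euler characteristic $24$ and so carries no
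nowhere-vanishing vector field (cf.\ \cite{DGM}).
\end{rem}

\begin{rem}\rm
Kamada \cite{Kamada} showed that the complex surface underlying a compact para-hyperk\"ahler
4-manifold is a torus or a primary Kodaira surface. His result is not used in the proof of
Theorem~\ref{main}, and we do not reprove it. Combining the two, as in \cite{DGMY}, shows that a
compact 4-manifold admits a para-hyperk\"ahler structure exactly when it admits a triple $(g,X,Y)$ as
in Theorem~\ref{main}.
\end{rem}

\end{document}
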